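\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\trace}{\operatorname{trace}}

\begin{document}

\title{Bodies of Maximal Affine Surface Area in High-Dimensional Cubes and Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limit shape of the convex lattice polygons in a plane convex body is its convex subset of largest affine perimeter. For the square it is bounded by four parabolic arcs. We solve the corresponding variational problem for the cube, the simplex and the cross-polytope as the dimension tends to infinity. We find the exact asymptotics of the maximal affine surface area, and we prove that the maximizer is asymptotically unique: up to a vanishing fraction of the volume, every almost maximizer is the set $\{\sum_i\varphi(y_i)\le0\}$, where $\varphi$ is determined by a one-dimensional variational problem. In particular, it fills half of the polytope.
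\end{abstract}

\maketitle

\section{Introduction}

The affine surface area of a convex body $L\subset\R^n$ is the classical quantity
\[
\Omega(L)=\int_{\partial L}\kappa^{\frac1{n+1}}\,d\mathcal H^{n-1},
\]
where $\kappa$ is the Gauss curvature, which exists almost everywhere; see \cite[Section 10.5]{Schneider}. It is invariant under volume-preserving affine maps, and for a given volume it is largest for ellipsoids. It vanishes on polytopes, so it is not monotone under inclusion. This leads to the obstacle problem
\begin{equation}\label{problem}
\Omega^*(K)=\max\{\Omega(L):\ L\subset K \text{ a convex body}\},
\end{equation}
in which the maximum is attained because $\Omega$ is upper semicontinuous \cite{Lutwak}.

In the plane, problem \eqref{problem} is well understood. B\'ar\'any \cite{Bar95}, Vershik \cite{Vershik} and Sinai \cite{Sinai} discovered that a typical convex polygon with vertices in a fine grid of $[-1,1]^2$ is close to the curve
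\begin{equation}\label{parabolas}
\sqrt{1-|y_1|}+\sqrt{1-|y_2|}=1 .
\end{equation}
B\'ar\'any then proved that \eqref{problem} has a unique solution for every plane convex body $K$. This solution is the limit shape both of lattice polygons \cite{Bar97} and of random points conditioned to be in convex position \cite{Bar99}. Its structure is described further in \cite{BP}.

Problem \eqref{problem} is expected to play the same role in higher dimensions, see \cite{Bar01,Bar08}, but there much less is known. Sheng, Trudinger and Wang \cite{STW} studied the regularity of the maximizers in $\R^3$, and Schneider \cite{Sch14} showed that a body of elliptic type is its own unique maximizer. The dependence on the dimension was taken up by Giladi, Huang, Sch\"utt and Werner \cite{GHSW}, who drew attention to the lack of results on the extremal bodies for $n\ge3$. They proved that
\begin{equation}\label{GHSW}
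c\,n^{-5/6}L_K^{-2}\le \frac{\Omega^*(K)}{\Omega(B_K)}\le 1,
\end{equation}
where $B_K$ is a ball with the volume of $K$ and $L_K$ is the isotropic constant. The lower bound comes from intersecting $K$ with a ball and applying a thin-shell estimate, and sharper thin-shell estimates are now available \cite{KL}. This method, however, gives no upper bound and does not locate the maximizers.

Our aim is to find both the value and the solutions of \eqref{problem}, as $n\to\infty$, for the three families of regular polytopes. We begin with the cube and the simplex, placed as
\[
Q_n=[-1,1]^n,\qquad S_n=\Big\{y\in[0,\infty)^n:\ \sum_{i=1}^n y_i\le n+1\Big\}.
\]
Each of them comes with a probability measure $d\mu=\varrho\,dx$ on an interval $I$, namely
\[
I=(-1,1),\quad \varrho=\tfrac12\quad\text{for the cube},\qquad\quad I=(0,\infty),\quad \varrho=e^{-x}\quad\text{for the simplex}.
\]
We write $\|\cdot\|$ for the norm of $L^2(\mu)$, and we put
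\[
Ta=\frac{(a\varrho)''}{\varrho},\qquad G(a)=\exp\int_I\log a\,d\mu,\qquad H=\{a:\ a\sqrt\varrho\in H_0^2(I)\}.
\]
The answer is given in terms of the one-dimensional problem
\begin{equation}\label{onedim}
\cc=\min\Big\{\frac{\|Ta\|}{G(a)}:\ a\in H,\ a\ge0,\ a\not\equiv0\Big\}.
\end{equation}
We will see in Lemma \ref{lemma.onedim} that it has exactly one minimizer $a_*$ with $\|Ta_*\|=1$. The function $\varphi=Ta_*$ is smooth and strictly convex in $I$, and it solves
\begin{equation}\label{ode}
\Big(\frac{\varrho}{\varphi''}\Big)''=\varrho\,\varphi .
\end{equation}

Our first result gives the value of the maximum. Here $|\cdot|$ denotes volume.

\begin{theorem}\label{thm.value}
Let $K_n=Q_n$ or $K_n=S_n$, and let $\cc$ be the corresponding constant \eqref{onedim}. Then
\[
\Omega^*(K_n)=\big(\cc+o(1)\big)\,\frac{|K_n|}{\sqrt{2\pi n}}\qquad\text{as } n\to\infty .
\]
\end{theorem}

The second one identifies the extremal bodies, and is the high-dimensional counterpart of \eqref{parabolas}. It assumes neither regularity nor symmetry of the competitors.

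\begin{theorem}\label{thm.shape}
Let $K_n=Q_n$ or $K_n=S_n$, and consider the convex set
\[
E_n=\Big\{y\in\operatorname{int}K_n:\ \sum_{i=1}^n\varphi(y_i)\le0\Big\}.
\]
If $L_n\subset K_n$ are convex bodies with $\Omega(L_n)/\Omega^*(K_n)\to1$, then
\[
\frac{|L_n\triangle E_n|}{|K_n|}\to0\qquad\text{and}\qquad\frac{|L_n|}{|K_n|}\to\frac12 .
\]
\end{theorem}

In particular, any two maximizers differ by a vanishing fraction of the volume. For comparison, the curve \eqref{parabolas} encloses $5/6$ of the square.

The cross-polytope $O_n=\{y\in\R^n:\sum_i|y_i|\le n+1\}$ is governed by the same one-dimensional problem as the simplex.

\begin{theorem}\label{thm.cross}
Theorems \ref{thm.value} and \ref{thm.shape} hold for $K_n=O_n$, with the constant $\cc$ and the function $\varphi$ of the simplex, and with $E_n=\{y\in O_n:\ y_1\cdots y_n\neq0,\ \sum_i\varphi(|y_i|)\le0\}$.
\end{theorem}

\begin{remark}\label{remark.ball}
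Write $\cc_Q$ and $\cc_S$ for the constants of the cube and the simplex. We show in Section \ref{sect.examples} that $11.24<\cc_Q<12.21$ and $4.39<\cc_S<4.98$. By Stirling's formula, $\Omega(B_K)=(2\pi e+o(1))|K|^{\frac{n-1}{n+1}}$. Hence the affine invariant ratio in \eqref{GHSW} satisfies
\[
\lim_{n\to\infty}\sqrt{2\pi n}\;\frac{\Omega^*(K_n)}{\Omega(B_{K_n})}=
\begin{cases}
e\,\cc_S/(2\pi)\in(1.89,\,2.16)&\text{for simplices},\\
2\,\cc_Q/(\pi e)\in(2.63,\,2.87)&\text{for cubes},\\
2e\,\cc_S/\pi\in(7.59,\,8.62)&\text{for cross-polytopes}.
\end{cases}
\]
\end{remark}

\begin{remark}
All the statements above are asymptotic and concern these three families. We do not prove that the maximizer is unique in a fixed dimension, nor do we treat general bodies $K$.
\end{remark}

The lower bound for $\Omega^*$ follows from the central limit theorem. The main work is the matching upper bound. We slice $L$ by small random two-dimensional discs and use that a plane convex curve has total curvature at most $2\pi$. The mean of the curvature of the slices through a boundary point is a weighted trace of the second fundamental form, so it dominates a power of the Gauss curvature. When the law of the discs is built from $a_*$, this estimate is asymptotically sharp, and its cases of near equality give Theorem \ref{thm.shape}. The idea of testing a convex set against flats with a specially chosen, non-invariant distribution goes back to Ball \cite{Ball}, who used lines to bound the Gaussian perimeter. Kane \cite{Kane} used random curves in a similar way.

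Section \ref{sect.prelim} contains the analysis of \eqref{onedim} and some auxiliary lemmas. Theorems \ref{thm.value} and \ref{thm.shape} are proved in Section \ref{sect.proofs}. In Section \ref{sect.examples} we estimate the constants with explicit test functions, and Section \ref{sect.cross} deals with the cross-polytope.

\section{Notation and preliminaries}\label{sect.prelim}

We treat the cube and the simplex together, and $K_n$ denotes either of them. The letters $c,C$ stand for positive constants that do not depend on $n$ or on the body $L$, and $o(1)$ refers to $n\to\infty$. The determinant of a quadratic form on a subspace is computed in an orthonormal basis.

We use two standard facts about an arbitrary convex body $L$, see \cite{Hug} and \cite[Section 10.5]{Schneider}. First, $\int_{\partial L}\kappa\,d\mathcal H^{n-1}\le\mathcal H^{n-1}(\mathbb S^{n-1})$. Second, $\Omega(L)=\int_{\mathbb S^{n-1}}(r_1\cdots r_{n-1})^{n/(n+1)}$, where the $r_i$ are the principal radii of curvature, defined almost everywhere. Adding a ball increases the radii, so
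\begin{equation}\label{parallel}
\Omega\big(\{y:\dist(y,L)\le d\}\big)\ge\Omega(L)\qquad\text{for all } d>0 .
\end{equation}
We also recall the arithmetic--geometric mean inequality for positive semidefinite $k\times k$ matrices,
\begin{equation}\label{amgm}
\trace(AM)\ge k\,(\det A\,\det M)^{1/k}.
\end{equation}

Let us start with the one-dimensional problem. Write $\varrho=\varrho(0)e^{-\lambda x}$ with $\lambda\in\{0,1\}$. If $b=a\sqrt\varrho$, then $\sqrt\varrho\,Ta=b''-\lambda b'+\lambda^2b/4$, and therefore
\[
\|Ta\|^2=\int_I\Big((b'')^2+\frac{\lambda^2}{2}(b')^2+\frac{\lambda^4}{16}b^2\Big)dx\qquad\text{for } a\in H .
\]
Thus $\|Ta\|$ is equivalent to the $H^2$ norm of $b$, and it makes $H$ a Hilbert space. Since $C_c^\infty(I)$ is dense in $H$, every $Ta$ is orthogonal to $1$ and $x$ in $L^2(\mu)$. We fix the usual dyadic cutoffs $\chi_k\in C_c^\infty(I)$, with $0\le\chi_k\uparrow1$. They satisfy $\chi_ka\to a$ in $H$ for every $a\in H$, because $b=o(d^{3/2})$ and $b'=o(d^{1/2})$ at distance $d$ from a finite endpoint. Finally, let
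\[
\sigma_0(x)=1-x^2\quad\text{for the cube},\qquad \sigma_0(x)=\frac{x}{1+x}\quad\text{for the simplex}.
\]
Then $\sigma_0^2\in H$ and $G(\sigma_0^2)>0$.

\begin{lemma}\label{lemma.onedim}
Problem \eqref{onedim} has a unique minimizer $a_*$ with $\|Ta_*\|=1$. It is smooth and positive in $I$, and $\varphi=Ta_*$ satisfies $\varphi''=1/a_*$. In particular, \eqref{ode} holds and $G(\varphi'')=1/G(a_*)=\cc$.
\end{lemma}

\begin{proof}
Let $J(a)=\frac12\|Ta\|^2-\log G(a)$ on the nonnegative functions of $H$. On the ray through $a$, the minimum of $J$ is $\frac12+\log(\|Ta\|/G(a))$, attained at the element of norm one. So the normalized minimizers of \eqref{onedim} are exactly the minimizers of $J$. The Sobolev embedding gives $\log a\le\log(C\|Ta\|)+\lambda x/2$. Hence $J$ is coercive and, by Fatou's lemma, weakly lower semicontinuous. It is also strictly convex, so it has a unique minimizer $a_*$.

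Let $0\le v\in C_c^\infty(I)$. Letting $t\downarrow0$ in $J(a_*+tv)\ge J(a_*)$, we obtain by monotone convergence
\[
\int_I\varphi\,(v\varrho)''\,dx\ge\int_I\frac{v\varrho}{a_*}\,dx .
\]
Thus $1/a_*$ is locally integrable and $\varphi$ is convex. In particular, $\varphi$ is continuous and $a_*\in C^2(I)$. The reciprocal of a nonnegative $C^2$ function is not integrable near a zero, so $a_*>0$ in $I$. Now $v$ may have either sign, which gives $\varphi''=1/a_*$. Smoothness follows from this identity and $Ta_*=\varphi$.
\end{proof}

We will work with approximations of $a_*$ and $\varphi$ that behave well at the ends of $I$.

\begin{definition}
A function $a=\sigma^2$ is \emph{admissible} if $\sigma$ is smooth and positive in $I$, coincides with a constant multiple of $\sigma_0$ outside a compact subset of $I$, and $\|Ta\|=1$. A function $g\in C^\infty(\overline I)$ is \emph{regular} if it is orthogonal to $1$ and $x$ in $L^2(\mu)$, the derivatives $g'$ and $g''$ are bounded, $g''>0$, and $\log g''$ is Lipschitz.
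\end{definition}

\begin{lemma}\label{lemma.approx}
There are admissible $a_j$ and regular $g_j$ such that $Ta_j\to\varphi$ and $g_j\to\varphi$ in $L^2(\mu)$, $G(a_j)\to1/\cc$, and $\liminf G(g_j'')\ge\cc$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. As $k\to\infty$, the functions $\chi_ka_*+\delta\sigma_0^2$ tend to $a_*+\delta\sigma_0^2$ in $H$. Their geometric means increase to $G(a_*+\delta\sigma_0^2)\ge1/\cc$. We let $\delta\to0$, take a diagonal sequence and normalize it. This gives the $a_j$, since $G(a_j)\le1/\cc$ by \eqref{onedim}.

Next, let $\varphi_k''=\chi_k\varphi''$, with $\varphi_k$ tangent to $\varphi$ at a fixed point of $I$. Then $\varphi_k$ lies between $\varphi$ and its tangent line, so $\varphi_k\to\varphi$ in $L^2(\mu)$ by dominated convergence. Subtracting from $\varphi_k+\delta e^{-x}$ its projection on the affine functions, we get a regular function. The geometric mean of its second derivative increases to $G(\varphi''+\delta e^{-x})\ge\cc$. A diagonal sequence gives the $g_j$.
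\end{proof}

We describe the uniform measure on $K_n$ through independent variables. For the cube let $N=n$ and $R\equiv1$. For the simplex let $N=n+1$ and $R(x)=\frac1N\sum_{i=1}^Nx_i$. In both cases we set
\[
\Psi:I^N\to K_n,\qquad\Psi(x)=\frac{(x_1,\dots,x_n)}{R(x)} .
\]
This map is projective, so it sends segments to segments. If $X$ has law $\mu^N$, then $\Psi(X)$ is uniformly distributed in $K_n$.

\begin{lemma}\label{lemma.clt}
If $g$ is regular, or if $g=\varphi$, then
\[
\frac1{\sqrt n}\sum_{i=1}^ng(\Psi_i(X))-\frac1{\sqrt N}\sum_{i=1}^Ng(X_i)\to0\qquad\text{in probability}.
\]
In particular, the first term converges in law to a centered Gaussian of variance $\|g\|^2$.
\end{lemma}

\begin{proof}
Only the simplex needs an argument. For regular $g$ we have
\[
\sum_{i=1}^ng(X_i/R)=\sum_{i=1}^ng(X_i)+(R^{-1}-1)\sum_{i=1}^nX_ig'(X_i)+O\Big((R^{-1}-1)^2\sum_{i=1}^nX_i^2\Big).
\]
The last two terms are bounded in probability, because $R-1$ has order $n^{-1/2}$ and $\int xg'\,d\mu=\int(x-1)g\,d\mu=0$.

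For $\varphi$ we use the standard comparison of marginals from \cite{DF}. Let $\pi_m$ be the density of $X_1+\dots+X_m$. Any $k\le N/2$ coordinates of $\Psi(X)$ have joint density $\pi_{N-k}(N-\sum y_i)/\pi_N(N)$ with respect to $\mu^k$, and this is at most $C$ by Stirling's formula. Splitting the indices into two groups, we get $\E\big(\sum_{i\le n}(\varphi-g_j)(\Psi_i(X))\big)^2\le Cn\|\varphi-g_j\|^2$. The claim for $\varphi$ then follows from the claim for the $g_j$.
\end{proof}

The body $K_n$ contains the ball of radius $n^{-1/2}$ about the point $z$, where $z=0$ for the cube and $z=(1,\dots,1)$ for the simplex. Consequently $\mathcal H^{n-1}(\partial K_n)\le n^{3/2}|K_n|$. If two convex bodies $L,L'\subset K_n$ are at Hausdorff distance $d$, then $L\setminus L'$ lies within distance $d$ of $\partial L$, and symmetrically. Since surface area is monotone on convex bodies,
\begin{equation}\label{hausdorff}
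|L\triangle L'|\le2d\,n^{3/2}|K_n| .
\end{equation}

The last lemma of this section will control the covariance of the tangent vector to a random slice.

\begin{lemma}\label{lemma.det}
Let $\zeta_1,\dots,\zeta_N$ be independent random vectors in $\R^2$ without atoms, with $|\zeta_i|\le2$ and covariance matrices at least $(1-\delta)\mathrm{Id}$, where $0\le\delta\le1/2$. For $\xi\in\R^N$ put $\zeta(\xi)=\sum_i\xi_i\zeta_i$. Given $b\in\R^N\setminus\{0\}$, let $e$ be a unit vector orthogonal to $\zeta(b)$, and define
\[
q(\xi)=\E\,(\zeta(\xi)\cdot e)^2 .
\]
If $V\subset\R^N$ is a subspace on which $\dist(\xi,\R b)\ge\beta|\xi|$, with $0<\beta\le1$, then
\[
\log\det(q|_V)\ge-C\big(\delta N+\sqrt N+\log(1/\beta)\big)
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $q|_V$, and let $\bar\zeta_i=\zeta_i-\E\zeta_i$. We may assume $|b|=1$. For $\xi\perp b$ we have $|\zeta(\xi)\cdot e|=|\zeta(\xi)\wedge\zeta(b)|/|\zeta(b)|$, where $|\zeta(b)|^2\le4N$ and
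\[
\zeta(\xi)\wedge\zeta(b)=\sum_{i<j}(\xi_ib_j-\xi_jb_i)\,\bar\zeta_i\wedge\bar\zeta_j+(\text{an affine function of the }\bar\zeta_i).
\]
The terms on the right are mutually orthogonal. Moreover, $\E(\bar\zeta_i\wedge\bar\zeta_j)^2\ge2(1-\delta)^2\ge\frac12$ and $\sum_{i<j}(\xi_ib_j-\xi_jb_i)^2=|\xi|^2$. Hence $q(\xi)\ge|\xi|^2/(8N)$ for $\xi\perp b$. Adding a multiple of $b$ to $\xi$ does not change $q(\xi)$, so
\begin{equation}\label{smallest}
\lambda_1\ge\beta^2/(8N).
\end{equation}

Now let $k\ge3$. In the span of the first $k$ eigenvectors we can choose orthonormal vectors $\xi^1,\dots,\xi^{k-2}$ with $\E\zeta(\xi^l)=0$. If $(p_{ij})$ is the orthogonal projection on their span, then
\[
\Sigma:=\sum_l\zeta(\xi^l)\otimes\zeta(\xi^l)=\sum_{i,j}p_{ij}\,\bar\zeta_i\otimes\bar\zeta_j .
\]
This $2\times2$ matrix has mean at least $(1-\delta)(k-2)\mathrm{Id}$, and its entries have variance at most $C\sum p_{ij}^2\le Ck$. Therefore
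\[
(k-2)\lambda_k\ge\sum_lq(\xi^l)=\E(\Sigma e\cdot e)\ge(1-\delta)(k-2)-C\sqrt k ,
\]
that is, $\lambda_k\ge1-\delta-Ck^{-1/2}$. It follows that $\log\lambda_k\ge-C(\delta+k^{-1/2})$ once $k$ exceeds an absolute constant. We add these bounds and use \eqref{smallest} for the remaining eigenvalues.
\end{proof}

\section{Proof of the main results: Theorems \ref{thm.value} and \ref{thm.shape}}\label{sect.proofs}

We first construct the random slices. Fix an admissible function $a=\sigma^2$, a number $t\ge0$ and a radius $r>0$. In Lemmas \ref{lemma.slices} and \ref{lemma.mass} and in Proposition \ref{prop.crofton}, the constants and the rates in $o(1)$ may depend on $a$, $t$ and $r$, but on nothing else. Put
\[
\eps=N^{-1/4},\qquad\psi=Ta,\qquad s(x)=\frac1{\sqrt N}\sum_{i=1}^N\psi(x_i).
\]
The functions $\sigma$ and $\psi$ are bounded together with each of their derivatives, and $\psi$ has mean $0$ and variance $1$.

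Take independent random variables $Y_1,\dots,Y_N,Z_1,\dots,Z_N$, where $Y_i$ has density $1-t\eps^2\psi$ with respect to $\mu$, and $Z_i$ is uniform on the sphere of radius $\sqrt3$ in $\R^3$. For $\tau\in\R^3$ with $|\tau|\le r$ we define
\[
P(\tau)=\big(Y_i+\eps\,\sigma(Y_i)\,Z_i\cdot\tau\big)_{i=1}^N,\qquad u=u(\tau)=\frac{|\tau|^2}2 .
\]
Since $\sigma$ is bounded, Lipschitz, and zero at the finite endpoints, $y\mapsto y+\theta\sigma(y)$ is a diffeomorphism of $I$ for small $|\theta|$. Thus $P$ is an affine map into $I^N$ when $n$ is large.

We call $x\in I^N$ \emph{typical} if $|R(x)-1|\le\eps$ and
\[
\Big|\frac1N\sum_{i=1}^Nv(x_i)-\int_Iv\,d\mu\Big|\le\eps\qquad\text{for } v=\psi^2,\ T(a\psi),\ T^2(a^2),\ \log a .
\]
The first three of these functions are bounded. The second and third have mean zero, because $a$ vanishes to second order at the finite endpoints. Also $e^{c|\log a|}$ and $e^{c|x|}$ are $\mu$-integrable for small $c$. By Bernstein's inequality, the set $\mathcal T$ of typical points satisfies
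\begin{equation}\label{typical}
\mu^N(I^N\setminus\mathcal T)\le Ce^{-c\sqrt N}.
\end{equation}

\begin{lemma}\label{lemma.slices}
The following statements hold uniformly for $|\tau|\le r$.
\begin{enumerate}
\item[(i)] On $\mathcal T$, the density of $P(\tau)$ with respect to $\mu^N$ is $(1+o(1))\,e^{(u-t)s-(u-t)^2/2}$.
\item[(ii)] Conditionally on $P(\tau)=x$, we have $\nabla P_i=\eps\sigma(x_i)\zeta_i$, where the $\zeta_i\in\R^3$ are independent, satisfy $|\zeta_i|\le2$, and have covariance $\mathrm{Id}+O(\eps)$. Their projections on any plane have no atoms.
\item[(iii)] If $t=0$, then $\sup_{|\tau|\le r}|s(P(\tau))-s(Y)-u(\tau)|\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=y(x,\theta)$ solve $x=y+\theta\sigma(y)$, and let $v=1-t\eps^2\psi$. The density of $Y_i+\theta\sigma(Y_i)$ with respect to $\mu$ is
\[
j(x,\theta)=v(y)\,e^{\lambda(x-y)}\,\partial_xy ,
\]
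and each of its derivatives in $\theta$ is bounded, uniformly in $x$ and $n$. For a test function $\chi$ we have $\int\chi\,j(\cdot,\theta)\,d\mu=\int\chi(y+\theta\sigma(y))v(y)\,d\mu(y)$. Differentiating, we find $\partial_\theta^kj(\cdot,0)=(-1)^k(\sigma^kv\varrho)^{(k)}/\varrho$. The variable $\theta=\eps Z_i\cdot\tau$ is symmetric, with $\E\theta^2=2\eps^2u$ and $\E\theta^4=\frac{36}5\eps^4u^2$. Hence the density of $P_i(\tau)$ is
\[
\E\,j(\cdot,\theta)=1+\eps^2(u-t)\psi+\eps^4\Big(\frac3{10}u^2\,T^2(a^2)-tu\,T(a\psi)\Big)+O(\eps^6).
\]
Since $\eps^4=1/N$, the logarithm of the density of $P(\tau)$ at $x$ equals
\[
(u-t)s(x)+\frac1N\sum_{i=1}^N\Big(\frac3{10}u^2\,T^2(a^2)-tu\,T(a\psi)-\frac{(u-t)^2}2\psi^2\Big)(x_i)+O(\eps^2).
\]
This proves (i).

Given $P(\tau)=x$, the $Z_i$ remain independent. The density of $Z_i$ with respect to the uniform law is proportional to $j(x_i,\eps Z_i\cdot\tau)=1+O(\eps)$. Moreover, $|\sigma(x_i)-\sigma(Y_i)|\le C\eps\,\sigma(Y_i)$. So $\zeta_i=\sigma(Y_i)Z_i/\sigma(x_i)$ is $Z_i$ multiplied by a scalar of size $1+O(\eps)$, which gives (ii).

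For (iii), Taylor's formula yields
\[
s(P(\tau))-s(Y)=\frac{\eps}{\sqrt N}\,\tau\cdot\sum_i(\sigma\psi')(Y_i)Z_i+\frac1{2N}\sum_i(a\psi'')(Y_i)(Z_i\cdot\tau)^2+O(\eps).
\]
The first sum has bounded, centered, independent terms, so its contribution tends to zero. By the law of large numbers, the second term is a quadratic form in $\tau$ that tends to $u\int a\psi''\,d\mu=u\int\psi\,Ta\,d\mu=u$.
\end{proof}

Now let $L\subset K_n$ be an arbitrary convex body. To avoid regularity assumptions, we replace its boundary by a thin layer. Set
\[
L^-=z+(1-N^{-3})(L-z),\qquad F=\dist(\cdot,L^-),\qquad h=N^{-4},\qquad L^+=\{F\le h\},\qquad U=\{0<F<h\}.
\]
For $N\ge4$, the body $L^+$ lies in $K_n$ at distance at least $N^{-4}$ from $\partial K_n$. By \eqref{hausdorff},
\begin{equation}\label{Lpm}
|L\triangle L^\pm|=o(|K_n|).
\end{equation}
The function $F$ is convex, and in $U$ it is locally $C^{1,1}$ with $|\nabla F|=1$. At almost every point of $U$, the level set of $F$ has unit normal $\nu=\nabla F$ and Gauss curvature $\kappa=\det(D^2F|_{\nu^\perp})$. We put $\kappa=0$ outside $U$ and define a measure on $I^N$ by
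\[
d\omega(x)=\frac{\sqrt N\,G(a)}{h}\;\kappa(\Psi(x))^{\frac1{n-1}}\;\one_{\mathcal T}(x)\,d\mu^N(x).
\]

\begin{lemma}\label{lemma.mass}
We have $\sqrt N\,G(a)\,\Omega(L)/|K_n|\le(1+o(1))\,\omega(I^N)+o(1)$.
\end{lemma}

\begin{proof}
By scaling, $\Omega(L)=(1+o(1))\Omega(L^-)$. The coarea formula and \eqref{parallel} give
\[
\frac{\Omega(L^-)}{|K_n|}\le\frac1h\,\E\,\kappa(\Psi(X))^{\frac1{n+1}},\qquad\E\,\kappa(\Psi(X))\le\frac{h\,\mathcal H^{n-1}(\mathbb S^{n-1})}{|K_n|}\le1 .
\]
By H\"older's inequality and \eqref{typical}, the event $X\notin\mathcal T$ contributes $o(1/N)$ to the right-hand side of the first inequality. On $\mathcal T$ we use
\[
\kappa^{\frac1{n+1}}\le N^{\frac{10}{n-1}}\,\kappa^{\frac1{n-1}}+N^{-5},
\]
which is checked by distinguishing whether $\kappa^{1/(n+1)}$ exceeds $N^{-5}$. The last term contributes at most $1/N$.
\end{proof}

Let $D$ be a closed two-dimensional disc contained in $\{|\tau|\le r\}$, and let $\mathcal A\subset I^N$ be a Borel set. The random function $f=F\circ\Psi\circ P$ on $D$ has convex sublevel sets. Let $k\ge0$ be the curvature of its level curves, with $k=0$ where $\nabla f=0$, and define
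\[
W=\{\tau\in D:\ 0<f(\tau)<h,\ P(\tau)\in\mathcal A\},\qquad\Gamma=\frac1h\int_Wk\,|\nabla f|\,d\tau .
\]
By the coarea formula, $\Gamma$ is an average of integrals of the curvature over parts of convex curves. Each of them is at most the length of the corresponding set of outer normals. Therefore
\begin{equation}\label{gauss}
\Gamma\le2\pi,\quad\text{and}\quad\Gamma\le2\pi-\alpha\ \text{ if, on $W$, the normals $\nabla f/|\nabla f|$ omit an arc of length $\alpha$.}
\end{equation}
The key estimate is the following inequality of Crofton type.

\begin{proposition}\label{prop.crofton}
Uniformly in $L$, $D$ and $\mathcal A$,
\[
\E\,\Gamma\ge(1-o(1))\int_{\mathcal A}\int_De^{(u(\tau)-t)s(x)-(u(\tau)-t)^2/2}\,d\tau\,d\omega(x).
\]
\end{proposition}

\begin{proof}
Fix $\tau\in D$ and $x\in\mathcal T$ such that $y=\Psi(x)\in U$ and $\nabla F$ is differentiable at $y$. By Fubini's theorem and Lemma \ref{lemma.slices}(i), it is enough to prove that
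\begin{equation}\label{pointwise}
\E\big[\,k|\nabla f|(\tau)\ \big|\ P(\tau)=x\,\big]\ge(1-o(1))\sqrt N\,G(a)\,\kappa(y)^{\frac1{n-1}} .
\end{equation}
All expectations in this proof are conditional on $P(\tau)=x$.

Define $\Lambda:\R^n\to\R^N$ by
\[
(\Lambda\xi)_i=\sigma(x_i)\,\xi_i\quad\text{for the cube},\qquad(\Lambda\xi)_i=\sigma(x_i)\Big(\xi_i-\frac{\xi\cdot y}N\Big)\quad\text{for the simplex},
\]
where $\xi_N=0$ in the second case. Project the vectors $\zeta_i$ of Lemma \ref{lemma.slices}(ii) on the plane parallel to $D$, keeping their names. In the notation of Lemma \ref{lemma.det}, the chain rule gives
\[
\nabla\big(\xi\cdot(\Psi\circ P)\big)(\tau)=\frac{\eps}{R(x)}\,\zeta(\Lambda\xi)\qquad\text{for }\xi\in\R^n .
\]
Let $\nu=\nu(y)$. Then $\nabla f(\tau)$ is a positive multiple of $\zeta(\Lambda\nu)$, which is nonzero almost surely. Let $e$ be a unit vector in the plane orthogonal to it, and let $w=\partial_e(\Psi\circ P)(\tau)$, so that $w\perp\nu$. Since $\Psi\circ P$ is projective, its second derivative in the direction $e$ is a multiple of $w$. Hence $k|\nabla f|=D^2f(e,e)=D^2F(w,w)$. With $M=\E\,w\otimes w$, regarded as a form on $\nu^\perp$, inequality \eqref{amgm} gives
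\begin{equation}\label{trace}
\E\,k|\nabla f|=\trace\big(D^2F|_{\nu^\perp}\,M\big)\ge(n-1)\big(\kappa(y)\det M\big)^{\frac1{n-1}} .
\end{equation}

Let $q$ be the form of Lemma \ref{lemma.det} for $b=\Lambda\nu$, and let $V=\Lambda(\nu^\perp)$. Then $M\xi\cdot\xi=(\eps/R)^2q(\Lambda\xi)$, and so
\begin{equation}\label{detM}
\det M=(\eps/R)^{2(n-1)}\,\det(q|_V)\,\det\big(\Lambda^{\top}\Lambda|_{\nu^\perp}\big).
\end{equation}
Because $\dist(y,\partial K_n)\ge N^{-4}$ and $|R-1|\le\eps$, we have $cN^{-4}\le\sigma(x_i)\le C$ for all $i\le N$. For the simplex, the vector $(\xi_i-\xi\cdot y/N)_{i\le N}$ has length between $N^{-1/2}|\xi|$ and $(1+\sqrt N)|\xi|$. In both cases, the singular values of $\Lambda$ lie in $[N^{-C},N^C]$. Thus Lemma \ref{lemma.det} applies with $\beta=N^{-C}$ and $\delta=C\eps$, and it yields
\[
\det(q|_V)\ge e^{-CN^{3/4}} .
\]

It remains to estimate the last factor in \eqref{detM}. By interlacing, restricting a form with eigenvalues in $[N^{-C},N^C]$ to a hyperplane changes its determinant by a factor in $[N^{-C},N^C]$. The subspace $\{\nu,y\}^\perp\subset\R^n$ has codimension at most one in $\nu^\perp$ and at most three in $\R^N$. On it, $|\Lambda\xi|^2$ coincides with the diagonal form $\sum_{i\le N}a(x_i)\xi_i^2$. As $x$ is typical, we obtain
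\[
\det\big(\Lambda^{\top}\Lambda|_{\nu^\perp}\big)\ge N^{-C}\prod_{i=1}^Na(x_i)\ge N^{-C}\big(e^{-\eps}G(a)\big)^N .
\]
Altogether, $(\det M)^{1/(n-1)}\ge(1-o(1))N^{-1/2}G(a)$, and \eqref{trace} gives \eqref{pointwise}.
\end{proof}

We are ready to prove the first theorem.

\begin{proof}[Proof of Theorem \ref{thm.value}]
We begin with the upper bound. Let $t\ge1$, let $D$ be a disc of radius $2\sqrt t$ centered at the origin, and let $\mathcal A=I^N$. In polar coordinates $d\tau=2\pi\,du$, and $u-t$ runs over $[-t,t]$. Since $\Gamma\le2\pi$, Proposition \ref{prop.crofton} gives
\[
\int_{I^N}\int_{-t}^t\cosh(vs)\,e^{-v^2/2}\,dv\,d\omega\le1+o(1).
\]
Using $\cosh(vs)\ge1+v^2s^2/2$, we deduce that, with an absolute constant $c_0>0$,
\begin{equation}\label{main.bound}
\omega(I^N)\int_{-t}^te^{-v^2/2}\,dv+c_0\int_{I^N}s^2\,d\omega\le1+o(1).
\end{equation}
We combine this with Lemma \ref{lemma.mass}, and let first $n\to\infty$ and then $t\to\infty$. The result is
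\[
\limsup_{n\to\infty}\sqrt{2\pi n}\,\frac{\Omega^*(K_n)}{|K_n|}\le\frac1{G(a)} .
\]
By Lemma \ref{lemma.approx}, the right-hand side can be taken arbitrarily close to $\cc$.

For the lower bound, let $g$ be regular and put $\Phi(y)=\sum_ig(y_i)$. The sublevel sets of $\Phi$ in $K_n$ are convex. At a noncritical point, the Gauss curvature of the level set is
\[
|\nabla\Phi|^{-(n+1)}\,\Theta,\qquad\text{where}\quad\Theta=\prod_ig''(y_i)\sum_i\frac{(\partial_i\Phi)^2}{g''(y_i)} .
\]
Hence, for every $\delta>0$, the coarea formula gives
\begin{equation}\label{lower}
2\delta\sqrt n\;\Omega^*(K_n)\ge\int_{K_n\cap\{|\Phi|\le\delta\sqrt n\}}\Theta^{\frac1{n+1}}\,dy .
\end{equation}
Let $y=\Psi(X)$. The functions $\log g''$ and $(g')^2$ are Lipschitz and $R\to1$, so their averages over the coordinates of $y$ tend in probability to $\log G(g'')$ and $\|g'\|^2>0$. As $g''$ is bounded, $\Theta^{1/(n+1)}\ge G(g'')-o(1)$ with probability tending to one. By Lemma \ref{lemma.clt}, $\Phi/\sqrt n$ is asymptotically Gaussian with variance $\|g\|^2$. Letting $n\to\infty$ and then $\delta\to0$ in \eqref{lower}, we find
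\[
\liminf_{n\to\infty}\sqrt{2\pi n}\,\frac{\Omega^*(K_n)}{|K_n|}\ge\frac{G(g'')}{\|g\|} .
\]
Since $\|\varphi\|=1$, Lemma \ref{lemma.approx} finishes the proof.
\end{proof}

For an almost maximizer, the bound $\Gamma\le2\pi$ must be almost attained. This determines the body.

\begin{proof}[Proof of Theorem \ref{thm.shape}]
We apply the preceding construction to $L=L_n$, with $a=a_{j(n)}$ from Lemma \ref{lemma.approx}. We let $j(n)\to\infty$ so slowly that $\mu^N(\mathcal T)\to1$ and that the errors in Lemmas \ref{lemma.slices} and \ref{lemma.mass} and in Proposition \ref{prop.crofton} still tend to zero for all fixed integers $t$ and $r$. This is possible because the errors do not depend on the body. Since $Ta_j\to\varphi$ in $L^2(\mu)$, Lemma \ref{lemma.clt} shows that
\begin{equation}\label{s.phi}
s(X)-\frac1{\sqrt n}\sum_{i=1}^n\varphi(\Psi_i(X))\to0\quad\text{in probability},
\end{equation}
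and that $s(X)$ is asymptotically a standard Gaussian.

\smallskip
\noindent\emph{Step 1: Most slices carry the full curvature $2\pi$ near $\{s=0\}$.}
Theorem \ref{thm.value} and Lemma \ref{lemma.mass} give $\liminf\omega(I^N)\ge(2\pi)^{-1/2}$. Since \eqref{main.bound} holds for every integer $t\ge1$, it follows that
\[
\omega(I^N)\to(2\pi)^{-1/2}\qquad\text{and}\qquad\int s^2\,d\omega\to0 .
\]
The measure $\omega$ does not depend on $t$. From now on we take $t=0$, so that $Y$ has law $\mu^N$. Choose $\eta=\eta_n\to0$ so slowly that $\omega(\{|s|>\eta\})\to0$ and that, for each fixed $r$, the event
\begin{equation}\label{drift}
|s(P(\tau))-s(Y)-u(\tau)|\le\eta\qquad\text{for all }|\tau|\le r
\end{equation}
has probability tending to one. Let $\mathcal A=\{|s|\le\eta\}$. Given a unit vector $v\in\R^3$ and $0\le d<r$, consider the disc and the event
\[
D=\{\tau:\ \tau\cdot v=d,\ |\tau|\le r\},\qquad\mathcal E=\{d^2\le-2s(Y)\le r^2\}.
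\]
On $D$ we again have $d\tau=2\pi\,du$, now with $d^2/2\le u\le r^2/2$. Proposition \ref{prop.crofton} therefore gives
\[
\E\,\Gamma\ge\sqrt{2\pi}\int_{d^2/2}^{r^2/2}e^{-u^2/2}\,du-o(1)=2\pi\,\P(\mathcal E)-o(1).
\]
On the other hand, \eqref{drift} implies
\begin{equation}\label{sphere}
\big|\,|\tau|^2+2s(Y)\big|\le4\eta\qquad\text{for all }\tau\in W .
\end{equation}
The limit law of $s(Y)$ has no atoms, so the probability that $\Gamma>0$ while $\mathcal E$ fails tends to zero. Since $0\le\Gamma\le2\pi$, we conclude that
\begin{equation}\label{saturation}
\E\big[(2\pi-\Gamma)\one_{\mathcal E}\big]\to0 .
\end{equation}

\smallskip
\noindent\emph{Step 2: The body contains most of $\{s\le0\}$.}
Let $v_1,\dots,v_4$ be unit vectors forming a regular tetrahedron, and fix $0<r_0<r$. Choose a finite set $\mathcal D\subset(0,r)$ that meets $[0.99\,\ell,\ell]$ for every $\ell\in[r_0,r]$. We apply \eqref{saturation} to the finitely many discs with $v\in\{v_1,\dots,v_4\}$ and $d\in\mathcal D$. Outside an event of probability $o(1)$, \eqref{drift} holds, and $W\ne\emptyset$ for each of these discs whose event $\mathcal E$ occurs.

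Consider such an outcome with $-2s(Y)=\ell^2$ and $\ell\in[r_0,r]$, and pick $d\in\mathcal D\cap[0.99\,\ell,\ell]$. By \eqref{sphere}, there are points $\tau_1,\dots,\tau_4$ with
\[
\Psi(P(\tau_i))\in L^+,\qquad\tau_i\cdot v_i=d,\qquad|\tau_i|^2\le\ell^2+4\eta .
\]
For large $n$ this forces $\tau_i\cdot v_i\ge0.98\,|\tau_i|$, so $\tau_i/|\tau_i|$ is within distance $1/5$ of $v_i$. Every unit vector has scalar product at least $1/3$ with some $v_i$, and hence a positive scalar product with some $\tau_i$. Thus the origin lies in the convex hull of the $\tau_i$. The preimage of $L^+$ under $\Psi\circ P$ is convex, and so $\Psi(Y)=\Psi(P(0))\in L^+$. Since $r_0$ and $r$ are arbitrary, we have proved that
\begin{equation}\label{inner}
\P\big(s(X)\le0,\ \Psi(X)\notin L^+\big)\to0 .
\end{equation}

\smallskip
\noindent\emph{Step 3: The body misses most of $\{s>0\}$.}
Take $d=0$, fix a point $\tau_0\in D$ with $|\tau_0|=r$, and let $0<\delta<r^2/6$. Consider the event
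\[
\mathcal E'=\big\{\Psi(P(\tau_0))\in L^-,\ \ 0\le-2s(Y)\le r^2-2\delta\big\}\subset\mathcal E .
\]
Suppose that $\mathcal E'$ and \eqref{drift} occur and that $n$ is large. For $\tau\in W$ we have $f(\tau_0)=0<f(\tau)$, and therefore $\nabla f(\tau)\cdot(\tau_0-\tau)\le0$. Together with \eqref{sphere}, this gives
\[
\nabla f(\tau)\cdot\tau_0\le|\nabla f(\tau)|\,|\tau|\le|\nabla f(\tau)|\sqrt{r^2-\delta}.
\]
So the normals omit an arc around $\tau_0/r$ whose length depends only on $r$ and $\delta$. By \eqref{gauss} and \eqref{saturation}, $\P(\mathcal E')\to0$. Using \eqref{drift} once more, we get
\[
\P\big(\Psi(P(\tau_0))\in L^-,\ \ 2\delta\le s(P(\tau_0))\le r^2/2-\delta\big)\to0 .
\]
By Lemma \ref{lemma.slices}(i), the density of $P(\tau_0)$ is at least $\frac12e^{-r^4/8}$ on $\mathcal T\cap\{s\ge0\}$. Hence the same limit holds with $X$ in place of $P(\tau_0)$. Since $\delta$ and $r$ are arbitrary,
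\begin{equation}\label{outer}
\P\big(s(X)>0,\ \Psi(X)\in L^-\big)\to0 .
\end{equation}

By \eqref{Lpm}, \eqref{inner} and \eqref{outer}, the events $\{\Psi(X)\in L_n\}$ and $\{s(X)\le0\}$ differ by an event of probability $o(1)$. By \eqref{s.phi}, the same is true of $\{s(X)\le0\}$ and $\{\Psi(X)\in E_n\}$. Finally, $\Psi(X)$ is uniform in $K_n$ and $\P(s(X)\le0)\to1/2$, which completes the proof.
\end{proof}

\section{Examples}\label{sect.examples}

Every competitor in \eqref{onedim} gives an upper bound for $\cc$. Lower bounds come from duality. Let $g\in L^2(\mu)$ be smooth in $I$, with $g''>0$ and $\log g''\in L^1(\mu)$. Jensen's inequality and monotone convergence give
\[
G(g'')\,G(a_*)\le\int g''a_*\,d\mu=\lim_{k\to\infty}\int g\,T(\chi_ka_*)\,d\mu=\int g\varphi\,d\mu .
\]
Since $\varphi$ has norm one and is orthogonal to the affine functions,
\begin{equation}\label{dual}
\cc\ge\frac{G(g'')}{\min_{\alpha,\beta}\|g-\alpha-\beta x\|}.
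\end{equation}
The first two examples provide the bounds quoted in Remark \ref{remark.ball}.

\begin{example}
For the cube, $11.24<\cc_Q<12.21$.
\end{example}

Here $G(1-x^2)=4/e^2$. For $a=(1-x^2)^2$ we have $Ta=12x^2-4$ and $\|Ta\|=8/\sqrt5$. The even function $g=-\sqrt{1-x^2}$ has $g''=(1-x^2)^{-3/2}$ and variance $\frac23-\frac{\pi^2}{16}$. So \eqref{onedim} and \eqref{dual} give
\[
\frac{e^3}8\Big(\frac23-\frac{\pi^2}{16}\Big)^{-1/2}\le\cc_Q\le\frac{e^4}{2\sqrt5}.
\]

\begin{example}
For the simplex, $4.39<\cc_S<4.98$.
\end{example}

Now $G(x)=e^{-\gamma}$, where $\gamma$ is Euler's constant. For $a=x^2e^{-x/4}$ we find $Ta=(2-5x+\frac{25}{16}x^2)e^{-x/4}$ and $\|Ta\|=11/9$. The function $g=-\sqrt x$ has $g''=\frac14x^{-3/2}$, variance $1-\frac\pi4$, and covariance $-\frac{\sqrt\pi}4$ with $x$. Hence
\[
\frac{e^{3\gamma/2}}{\sqrt{16-5\pi}}\le\cc_S\le\frac{11}9\,e^{2\gamma+1/4}.
\]

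The last example concerns the test bodies behind \eqref{GHSW}.

\begin{example}
No sequence of intersections of $Q_n$ with balls centered at the origin is asymptotically maximizing.
\end{example}

Indeed, $\varphi$ is not a quadratic polynomial, because $a_*=1/\varphi''$ vanishes at $\pm1$. For $y$ uniform in $Q_n$, the normalized sums $n^{-1/2}\sum\varphi(y_i)$ and $n^{-1/2}\sum(y_i^2-\frac13)$ therefore converge to a nondegenerate Gaussian pair. Whatever the radii, the symmetric difference between $E_n$ and the intersection then occupies a fraction of the cube that is bounded away from zero. The claim follows from Theorem \ref{thm.shape}.

\section{The cross-polytope}\label{sect.cross}

In this section $\cc$, $\varphi$ and $\Psi$ are those of the simplex. The cross-polytope $O_n$ is the union of the $2^n$ images $S_n^\theta$ of $S_n$ under the changes of sign $\theta\in\{-1,1\}^n$.

\begin{proof}[Proof of Theorem \ref{thm.cross}]
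Let $L\subset O_n$ be a convex body. Its Gauss curvature vanishes almost everywhere on the part of $\partial L$ that lies in a coordinate hyperplane. With the convention that $\Omega$ is zero on sets with empty interior, this gives
\begin{equation}\label{orthants}
\Omega(L)\le\sum_\theta\Omega(L\cap S_n^\theta)\le2^n\,\Omega^*(S_n).
\end{equation}
Since $|O_n|=2^n|S_n|$, the upper bound for $\Omega^*(O_n)$ follows from Theorem \ref{thm.value}.

For the lower bound, let $g$ be regular, put $m=|g'(0)|$, and define
\[
\Phi(y)=\sum_{i=1}^ng(|y_i|)+m\Big(\sum_{i=1}^n|y_i|-n-1\Big).
\]
This function is convex on $\R^n$, because $g(x)+mx$ is convex and nondecreasing on $[0,\infty)$. Off the coordinate hyperplanes its Hessian is diagonal with entries $g''(|y_i|)$, and $|\partial_i\Phi|=g'(|y_i|)+m$. So \eqref{lower} holds for $O_n$, with $g''(|y_i|)$ in place of $g''(y_i)$. If $y$ is uniform in $O_n$, then $(|y_1|,\dots,|y_n|)$ is distributed as $\Psi(X)$. The second term of $\Phi$ becomes $-mX_N/R$, which is bounded in probability. The argument following \eqref{lower} now applies, with $g'+m$ in place of $g'$, and gives $\Omega^*(O_n)=(\cc+o(1))|O_n|/\sqrt{2\pi n}$.

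Finally, suppose that $\Omega(L_n)/\Omega^*(O_n)\to1$. The numbers $\Omega(L_n\cap S_n^\theta)/\Omega^*(S_n)$ lie in $[0,1]$, and by \eqref{orthants} their average over $\theta$ tends to one. Hence there is a sequence $\delta_n\to0$ such that all but a fraction $\delta_n$ of them exceed $1-\delta_n$. Among the corresponding orthants choose, for each $n$, the one in which $L_n\triangle E_n$ has the largest volume. After a reflection, Theorem \ref{thm.shape} shows that this volume is $o(|S_n|)$. Summing over $\theta$, we obtain $|L_n\triangle E_n|=o(|O_n|)$, and therefore $|L_n|/|O_n|\to1/2$.
\end{proof}

\end{document}
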